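\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sn}{S_n(\Omega)}
\newcommand{\sym}{\Sigma^n(\Omega)}
\newcommand{\ch}{\mathbf{c}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[The spectral Cartan theorem]{A short proof of the spectral Cartan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sn$ be the set of $n\times n$ matrices with all eigenvalues in a planar domain $\Omega$, and let
$\Psi$ be a holomorphic self-map of $\Sn$ that is tangent to the identity at a fixed point $A$.
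Bera, Chandel and Londhe showed that $\Psi$ preserves spectra if $\Omega$ omits at least $2n$ points and
$A$ is diagonalizable or non-derogatory. We prove this with one telescoping sum, and with no
hypothesis on $A$. A separate elementary estimate removes the appeal to Kobayashi hyperbolicity and
lowers $2n$ to $n+1$, which is optimal.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Cartan's uniqueness theorem \cite{Cartan31} asserts that the identity is the only holomorphic self-map of a
bounded domain that is tangent to the identity at a fixed point. Boundedness can be relaxed to tautness
(Wu \cite{Wu}) or to hyperbolicity (Kobayashi; see \cite{Kobayashi}). This note concerns a family of
non-hyperbolic domains of matrices on which the theorem fails, but on which Cartan's {\em proof} still
determines the spectrum.
\smallskip

Let $n\geq 2$, and write $\sigma(W)$ for the spectrum of a matrix $W\in M_n(\C)$. To a domain
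$\Omega\subset\C$ we attach the open set
\[
 \Sn:=\{W\in M_n(\C):\sigma(W)\subset\Omega\}.
\]
It is connected: the upper triangular matrices with diagonal in $\Omega^n$ form a connected set, and $\Sn$
consists of their conjugates under the connected group $GL_n(\C)$. Define the polynomial map
$\ch=(c_1,\dots,c_n):M_n(\C)\to\C^n$ by
\[
 \det(t\I-W)=t^n+\sum_{j=1}^n(-1)^jc_j(W)\,t^{n-j}.
\]
The domain $\sym:=\ch(\Sn)\subset\C^n$ is the {\em $n$-th symmetrized product} of $\Omega$. We call a
self-map $\Psi$ of $\Sn$ {\em spectrum-preserving} if $\ch\circ\Psi=\ch$, that is, if $\Psi(W)$ and $W$
always have the same eigenvalues with the same algebraic multiplicities. Our first main result is the
following.

\begin{theorem}\label{T:main}
Let $n\geq 2$, and let $\Omega\subset\C$ be a domain with $\#(\C\setminus\Omega)\geq 2n$. If a holomorphic
map $\Psi:\Sn\to\Sn$ satisfies $\Psi(A)=A$ and $\Psi'(A)=\I$ at some $A\in\Sn$, then $\Psi$ is
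spectrum-preserving.
\end{theorem}

\begin{remark}
The case of the unit disc with $A=0$ is due to Ransford--White \cite[Theorem~3]{RW}; Costara \cite{Costara}
extended it to finite direct sums of matrix algebras. For $A$ diagonalizable or non-derogatory,
Theorem~\ref{T:main} is the main theorem of Bera--Chandel--Londhe \cite[Theorem~1.2]{BCL}, and we know of no
other proof of it. For the remaining $A$ they obtain $\ch\circ\Psi=\ch$ on an analytic subset
\cite[Theorem~1.8]{BCL} and leave the full conclusion open, already for $n=3$. Theorem~\ref{T:main} settles
that question.
\end{remark}

The argument of \cite{BCL} pushes $\Psi$ down to a self-map of $\sym$ and studies the derivative of that map at
$\ch(A)$. This is delicate because $\ch'(A)$ need not be surjective. It calls for a local factorization of
$\ch$, a perturbation bound for eigenvalues of normal matrices, and iteration theory on taut manifolds. We use
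none of these, and we never construct the induced map. Writing $\Psi^k$ for the $k$-th iterate of $\Psi$, our
proof has two steps.
\begin{itemize}[leftmargin=14pt]
\item If $P$ is the lowest-order Taylor term of $\ch\circ\Psi-\ch$ at $A$, then $kP$ is that of
$\ch\circ\Psi^k-\ch$. The rank of $\ch'(A)$ plays no role here.
\smallskip
\item The maps $\ch\circ\Psi^k$ send $A$ to $\ch(A)$ and take values in the hyperbolic domain $\sym$. They are
therefore uniformly bounded near $A$, which forces $P=0$.
\end{itemize}

The hyperbolicity of $\sym$ is a theorem of Zwonek, which is also the starting point of \cite{BCL}. It can be
replaced by a direct estimate for harmonic functions. This gives a proof from first principles, and it
identifies all the domains for which the conclusion holds.

\begin{theorem}\label{T:sharp}
Let $n\geq 2$, and let $\Omega\subset\C$ be a domain. The following are equivalent.
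\begin{itemize}
\item[$(a)$] $\#(\C\setminus\Omega)\geq n+1$.
\item[$(b)$] Every holomorphic map $\Psi:\Sn\to\Sn$ with $\Psi(A)=A$ and $\Psi'(A)=\I$ at some $A\in\Sn$ is
spectrum-preserving.
\end{itemize}
\end{theorem}

Sections~\ref{S:hyp}--\ref{S:proof} contain the whole proof of Theorem~\ref{T:main}.
Sections~\ref{S:prep} and~\ref{S:sharp} are needed only for Theorem~\ref{T:sharp}, and they do not depend on
Sections~\ref{S:hyp} and~\ref{S:proof}.

\section{Kobayashi hyperbolicity of symmetrized products}\label{S:hyp}

Let $K_X$ denote the Kobayashi pseudo-distance of a domain $X\subset\C^N$. It is continuous, and holomorphic
maps do not increase it \cite[Chapter~3]{Kobayashi}. The domain $X$ is {\em Kobayashi hyperbolic} if $K_X$
separates points. In that case $K_X$ induces the Euclidean topology on $X$ (Barth \cite{Barth}). Apart from
these standard facts, we need only the following.

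\begin{result}[Zwonek \cite{Zwonek}]\label{R:Zwonek}
If $n\geq 2$ and $\Omega\subset\C$ is a domain with $\#(\C\setminus\Omega)\geq 2n$, then $\sym$ is Kobayashi
hyperbolic.
\end{result}

\section{A preliminary lemma}\label{S:lemma}

The proof below is Cartan's iteration argument \cite{Cartan31}, applied to an arbitrary holomorphic function
in place of a coordinate function.

\begin{lemma}\label{L:cartan}
Let $X\subset\C^N$ be a domain, let $a\in X$, and let $\Psi:X\to X$ be holomorphic with $\Psi(a)=a$ and
$\Psi'(a)=\I$. Let $h:X\to\C$ be holomorphic. If the functions $h\circ\Psi^k$, $k\geq 0$, are uniformly bounded
on some neighbourhood of $a$, then $h\circ\Psi=h$.
\end{lemma}

\begin{proof}
Take $a=0$, and suppose that $g:=h\circ\Psi-h$ is not identically zero. As $X$ is connected,
$g(z)=P(z)+O(|z|^{m+1})$ for a non-zero homogeneous polynomial $P$ of some degree $m$. For each $j\geq 0$ we
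have $\Psi^j(z)=z+O(|z|^2)$, and hence $g(\Psi^j(z))=P(z)+O(|z|^{m+1})$. Thus, for each $k\geq1$,
\[
 h\circ\Psi^k-h=\sum_{j=0}^{k-1}g\circ\Psi^j=kP+O(|z|^{m+1}).
\]
The left-hand side is bounded on a fixed polydisc about $0$, uniformly in $k$. By Cauchy's estimates, the
coefficients of $kP$ are bounded in $k$. So $P=0$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[The proof of Theorem~\ref{T:main}]
By Result~\ref{R:Zwonek}, $K_{\sym}$ induces the Euclidean topology. Hence, for small $\epsilon>0$, the
$K_{\sym}$-ball $V$ with centre $\ch(A)$ and radius $\epsilon$ is bounded in $\C^n$. The set
$U:=\{W\in\Sn:K_{\Sn}(W,A)<\epsilon\}$ is a neighbourhood of $A$. Each holomorphic map
$\ch\circ\Psi^k:\Sn\to\sym$ sends $A$ to $\ch(A)$, and therefore sends $U$ into $V$.
Lemma~\ref{L:cartan}, applied to $h=c_1,\dots,c_n$, gives $\ch\circ\Psi=\ch$.
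\end{proof}

\section{Preparations for the proof of Theorem~\ref{T:sharp}}\label{S:prep}

We now obtain the bound required by Lemma~\ref{L:cartan} without hyperbolicity. The next proposition is an
estimate of Schottky type for maps of maximal rank that omit $n+2$ hyperplanes in $\mathbb{P}^n$. The rigidity
of such maps is classical; see Carlson--Griffiths \cite{CG} and Fujimoto \cite{Fujimoto}. The method is also
classical: it is the logarithmic derivative argument of Borel, Nevanlinna and Cartan \cite{Cartan28}, with a
Jacobian in place of a Wronskian (compare Vitter \cite{Vitter}). It applies uniformly to the iterates of $\Psi$
because they do not change the lowest-order term of the Jacobian.

\begin{proposition}\label{P:bound}
Let $X$, $a$ and $\Psi$ be as in Lemma~\ref{L:cartan}. Let $f_0,\dots,f_n$ be nowhere vanishing holomorphic
functions on $X$ such that
\[
 f_0+\dots+f_n=1 \qquad\text{and}\qquad \eta:=df_1\wedge\dots\wedge df_n\not\equiv 0.
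\]
Then the functions $f_j\circ\Psi^k$, $0\leq j\leq n$, $k\geq 0$, are uniformly bounded near $a$.
\end{proposition}

\begin{proof}
After a translation and a dilation, $a=0$ and $X$ contains the closed unit ball. Fix $k$, and put
\[
 g_j:=f_j\circ\Psi^k,\qquad u_j:=\log|g_j|,\qquad
 D(r):=1+\max_{0\leq j\leq n}\,\max_{|z|\leq r}|\nabla u_j(z)|.
\]
Each $u_j$ is harmonic, and $u_j(0)=\log|f_j(0)|$ does not depend on $k$. We write $\mean{\,\cdot\,}{R}$ for
the mean over the sphere $|z|=R$, where $1/2\leq R\leq 1$ throughout. The letter $C$ denotes positive constants
that are independent of $k$ and of the radii.
\smallskip

\noindent{\bf Step 1.} {\em A lower bound for a Jacobian.}
Let $m$ be the least order of vanishing at $0$ among the coefficients of $\eta$. Permuting the coordinates, we
may assume that the coefficient of $dz_1\wedge\dots\wedge dz_n$ is $Q+O(|z|^{m+1})$, with $Q\neq0$ homogeneous
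of degree $m$. The corresponding coefficient of $(\Psi^k)^*\eta=dg_1\wedge\dots\wedge dg_n$ is
\[
 J:=\det\big(\partial g_i/\partial z_l\big)_{1\leq i,l\leq n}.
\]
Since $\Psi^k(z)=z+O(|z|^2)$ and $(\Psi^k)'(z)=\I+O(|z|)$, we have $J=Q+O(|z|^{m+1})$ as well. So, for $|z|=R$,
the function $t\mapsto t^{-m}J(tz)$ is holomorphic near the closed unit disc and equals $Q(z)$ at $t=0$.
Consequently
\[
 \log|Q(z)|\leq\frac1{2\pi}\int_0^{2\pi}\log|J(e^{i\theta}z)|\,d\theta .
\]
The subharmonic function $\log|Q|\not\equiv-\infty$ is integrable on spheres, so averaging over $|z|=R$ gives
\begin{equation}\label{E:jac}
 \mean{\log|J|}{R}\geq m\log R+\mean{\log|Q|}{1}\geq -C.
\end{equation}

\noindent{\bf Step 2.} {\em An upper bound for the means.}
Because $dg_0+\dots+dg_n=0$, the Jacobian of any $n$ of the functions $g_0,\dots,g_n$ with respect to
$z_1,\dots,z_n$ is $\pm J$. The vector $(\partial g_i/\partial z_l)_{1\leq l\leq N}$ has length
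$|g_i|\,|\nabla u_i|$. Hadamard's inequality thus gives $|J|\leq D(R)^n\prod_{i\neq j}|g_i|$ on $|z|=R$, for
every $j$. In other words, on this sphere,
\[
 u:=\max_j u_j\leq \sum_{i=0}^n u_i-\log|J|+n\log D(R).
\]
By \eqref{E:jac} and the mean value property, $\mean{u}{R}\leq C+n\log D(R)$. Since $\sum_j g_j=1$, the
function $v:=u+\log(n+1)$ is non-negative. Also $v\geq u_j$, so $|u_j|\leq 2v-u_j$. Therefore
\begin{equation}\label{E:mean}
 \mean{|u_j|}{R}\leq C\big(1+\log D(R)\big).
\end{equation}

\noindent{\bf Step 3.} {\em An upper bound for the gradients.}
For $|z|\leq r<R=|y|$, the Poisson kernel $R^{2N-2}(R^2-|z|^2)\,|z-y|^{-2N}$ has $z$-gradient of length at most
$C(R-r)^{-2N}$. Poisson's formula and \eqref{E:mean} yield
\begin{equation}\label{E:grad}
 D(r)\leq C\,(R-r)^{-2N}\big(1+\log D(R)\big).
\end{equation}
Let $M:=\max_{0\leq r\leq 1}(1-r)^{2N+1}D(r)$, so that $1\leq M<\infty$. Given $0\leq r<1$, apply
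\eqref{E:grad} with $R=1-\delta$, where $\delta:=(1-r)/2$. As $D(R)\leq M\delta^{-2N-1}$, we get
\[
 (1-r)^{2N+1}D(r)\leq C\delta\big(1+\log M+(2N+1)\log(1/\delta)\big)\leq C(1+\log M).
\]
Hence $M\leq C(1+\log M)$, which bounds $M$ independently of $k$. On the ball $|z|\leq 1/2$ we now have
$|\nabla u_j|\leq C$, and so $u_j\leq u_j(0)+C$.
\end{proof}

\section{The proof of Theorem~\ref{T:sharp}}\label{S:sharp}

\begin{proof}[The proof of Theorem~\ref{T:sharp}]
{\bf When $\Omega$ omits at least $n+1$ points:}
Let $\Psi$ and $A$ be as in $(b)$. Choose distinct $\omega_0,\dots,\omega_n\in\C\setminus\Omega$, and define
\[
 f_j(W):=\frac{\det(\omega_j\I-W)}{\prod_{i\neq j}(\omega_j-\omega_i)},\qquad 0\leq j\leq n.
\]
These polynomials have no zeros on $\Sn$. Lagrange interpolation gives
\begin{equation}\label{E:lagrange}
 \det(t\I-W)=\sum_{j=0}^nf_j(W)\prod_{i\neq j}(t-\omega_i),
\end{equation}
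and the coefficient of $t^n$ shows that $\sum_j f_j=1$. The Jacobian matrix of
\[
 x\longmapsto(f_1,\dots,f_n)\big(\operatorname{diag}(x_1,\dots,x_n)\big)
\]
at $x=(\omega_1,\dots,\omega_n)$ is diagonal, with entries $1/(\omega_0-\omega_j)$. So the polynomial form
$df_1\wedge\dots\wedge df_n$ is non-zero, and cannot vanish identically on the open set $\Sn$.
Proposition~\ref{P:bound} and Lemma~\ref{L:cartan} give $f_j\circ\Psi=f_j$ for every $j$. By
\eqref{E:lagrange}, $\Psi$ is spectrum-preserving.
\medskip

\noindent{\bf When $\Omega$ omits at most $n$ points:}
We construct a map that violates $(b)$. Choose distinct points $\omega_1,\dots,\omega_n$ that include all of
$\C\setminus\Omega$. Let $p$ be a monic polynomial of degree $n$ with simple roots, none of which is an
$\omega_j$. For $z\in\C^n$, let $p_z$ be the unique monic polynomial of degree $n$ with
$p_z(\omega_j)=e^{z_j}p(\omega_j)$ for all $j$, and let $B(z)$ be its companion matrix. Put $A:=B(0)$ and
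\[
 E(Y,z):=e^{Y}B(z)\,e^{-Y},\qquad (Y,z)\in M_n(\C)\times\C^n.
\]
The map $E$ is entire, and it takes values in $\Sn$ because
\begin{equation}\label{E:omit}
 \det\big(\omega_j\I-E(Y,z)\big)=e^{z_j}p(\omega_j)\neq 0,\qquad 1\leq j\leq n.
\end{equation}
Suppose that $(Y,z)$ lies in the kernel of $E'(0,0)$. Differentiating \eqref{E:omit} shows that $z=0$, and then
$YA-AY=0$. As $A$ has $n$ distinct eigenvalues, the matrices commuting with it form a space of dimension $n$.
Hence $E'(0,0)$ has rank $n^2$, and so has a linear right inverse $L$.

The entire map $\Psi(W):=E\big(L(W-A)\big)$ takes values in $\Sn$, and satisfies $\Psi(A)=A$ and
$\Psi'(A)=\I$. If $\ch\circ\Psi=\ch$ held on $\Sn$, it would hold on all of $M_n(\C)$ by the identity theorem.
Then $\omega_1$ would be an eigenvalue of $\Psi(\omega_1\I)$, contrary to \eqref{E:omit}.
\end{proof}

\end{document}
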